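\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{const}[theorem]{Construction}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Rad}{Rad}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
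\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cBin}{\mathrm{cBin}}
\newcommand{\sch}{\mathrm{sch}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Integral Schematization and Polycyclic Homotopy Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grothendieck's schematization problem asks for algebro-geometric objects over $\bZ$ from which homotopy types can be read off.
It has been solved for nilpotent spaces of finite type, and we treat spaces of finite type with arbitrary fundamental group.
To such a space we attach a universal schematic homotopy type over $\bZ$, built from the binomial Hopf algebra of integer-valued representative functions on the fundamental group.
We prove that the space is recovered from the integral points of this object if and only if its fundamental group is virtually polycyclic and its higher homotopy groups are finitely generated.
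Schematization is fully faithful on these spaces, and on no larger class containing the spheres.
We also extend To\"en's computation of the homotopy sheaves over $\Spec(\bZ)$ to a class of fundamental groups which includes polycyclic, free, and orientable surface groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background and Aim}

In \emph{Pursuing Stacks} \cite{Gro83}, Grothendieck proposed that a space $X$ should have a \emph{schematization} over any commutative ring $k$.
This is meant to be an algebro-geometric object which recovers rational homotopy theory for $k=\bQ$ and $p$-adic homotopy theory for $k=\bF_p$.
For $k=\bZ$, it should be as close as possible to the homotopy type of $X$ itself.
We refer to \cite{Toe06,Toe20} for the history of the problem.

For nilpotent spaces of finite type, the integral problem is now well understood.
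After work of Ekedahl \cite{Eke02} and Mandell \cite{Man06}, To\"en \cite{Toe20} showed that the affinization over $\bZ$ of a simply connected space $X$ of finite type has homotopy sheaves $\pi_n(X)\otimes\bH$.
Here $\bH=\Spec(\Int(\bZ))$ is the spectrum of the ring of integer-valued polynomials.
Horel \cite{Hor24} then proved that a nilpotent space of finite type is recovered exactly from its cochains, regarded as a cosimplicial binomial ring.
Other forms of this theorem are due to Kubrak--Shuklin--Zakharov \cite{KSZ23} and Antieau \cite{Ant23}, and the three models are compared in \cite{AHKN26}.

Cochains with constant coefficients see only the nilpotent part of the fundamental group.
Over a field, To\"en \cite{Toe06} removed this restriction by allowing all local systems of finite rank.
The resulting schematic homotopy types were studied by Katzarkov--Pantev--To\"en \cite{KPT08,KPT09} and Pridham \cite{Pri08}.
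Over more general rings there are Tannakian constructions due to Wallbridge \cite{Wal12} and Nuiten--To\"en \cite{NT25}.
To our knowledge, however, the following question has not been answered beyond the nilpotent case.
\begin{quote}
\emph{Which homotopy types can be recovered from their schematization over $\bZ$?}
\end{quote}
(The coalgebraic models of \cite{RWZ22} are of a different nature, as they retain the whole group ring of $\pi_1$.)

At the level of fundamental groups, this question goes back to Grothendieck as well.
In \cite{Gro70} he asked when a finitely generated group is recovered, by Tannaka duality, from its representations on finitely generated abelian groups.
Lubotzky--Venkataramana \cite{LV19} showed that a subgroup of $\GL_m(\bZ)$ is recovered exactly when it has the congruence subgroup property.
Thus $\SL_3(\bZ)$ is recovered, while a non-abelian free group is not.

The aim of this paper is to answer the question for all spaces of finite type.
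We start from the observation that the integer-valued representative functions on a group form a binomial ring.
This allows the theory over a field to be carried out over $\bZ$ in Horel's setting.
Recovering a space then imposes two conditions on its fundamental group: it must satisfy Grothendieck's duality, and it must be cohomologically good.
The first condition forces the profinite completion to be adelic, while the second prevents it from having much torsion.
We show that only virtually polycyclic groups satisfy both.

\subsection*{Main Results}

Let $X$ be a pointed connected space of finite type, with fundamental group $\pi$ and universal cover $\wt X$.
Let $R_\pi$ be the ring of functions $\pi\to\bZ$ whose translates span a finite-dimensional rational vector space.
Then $G_\pi=\Spec(R_\pi)$ is a flat affine group scheme over $\bZ$, and it acts on the cosimplicial binomial ring $C^*(X;R_\pi)$.
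We define the \emph{schematization} of $X$ to be the quotient
\[
X^{\sch}=\Spec\bigl(C^*(X;R_\pi)\bigr)/G_\pi \,,
\]
regarded as a functor from binomial rings to spaces.
This is the integral analogue of the equivariant cochain model of \cite{KPT08}, and it is characterized by a universal property (Proposition~\ref{prop:universal}).
There is a natural map $\eta\colon X\to X^{\sch}(\bZ)$.

\subsubsection*{Reconstruction}

\begin{definition}
A pointed connected space is \emph{polycyclic} if its fundamental group is virtually polycyclic and its higher homotopy groups are finitely generated as abelian groups.
\end{definition}

No condition is placed on the action of $\pi_1$ on the higher homotopy groups.
Polycyclic spaces are of finite type by \cite{Wal65}, since the group ring of a virtually polycyclic group is noetherian.
They include all nilpotent spaces of finite type, all finite complexes with finite fundamental group, all compact solvmanifolds, and all mapping tori of self-equivalences of simply connected finite complexes.

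\begin{theorem}\label{thm:main}
Let $X$ be a pointed connected space of finite type.
The map $\eta\colon X\to X^{\sch}(\bZ)$ is an equivalence if and only if $X$ is polycyclic.
\end{theorem}

\begin{theorem}\label{thm:ff}
Let $Y$ be a pointed connected space of finite type.
The map
\[
\Map_*(X,Y)\longrightarrow\Map_*(X^{\sch},Y^{\sch})
\]
is an equivalence for all polycyclic $X$ if and only if it is an equivalence for $X=S^n$ and all $n\geq1$, and this happens if and only if $Y$ is polycyclic.
\end{theorem}

In other words, among pointed connected spaces of finite type, the polycyclic ones form the largest class which contains the spheres and on which schematization is fully faithful.

\subsubsection*{Homotopy sheaves}

We call a finitely generated group $\Gamma$ \emph{good over $\bZ$} if $H^s(\Gamma;R_\Gamma\otimes V)=0$ for all $s>0$ and all vector spaces $V$ over a prime field.
This combines Serre's notion of goodness \cite{Ser97} with a rational condition like those of \cite{KPT09,Pri08}.
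Virtually polycyclic groups, free groups, and orientable surface groups are good over $\bZ$.
Forgetting the binomial structure in the definition of $X^{\sch}$ gives an ordinary fpqc stack over $\Spec(\bZ)$, which we denote by $X\otimes\bZ$.

\begin{theorem}\label{thm:sheaves}
Let $X$ be a pointed connected space of finite type.
The square
\[
\begin{tikzcd}
X \arrow[r,"\eta"] \arrow[d] & X^{\sch}(\bZ) \arrow[d] \\
B\pi \arrow[r] & BG_\pi(\bZ)
\end{tikzcd}
\]
is cartesian if and only if $\pi$ is good over $\bZ$ and $\pi_n(X)$ is finitely generated for all $n\geq2$.
In that case, the stack $X\otimes\bZ$ has homotopy sheaves
\[
\pi_1(X\otimes\bZ)\cong G_\pi \quad\text{and}\quad \pi_n(X\otimes\bZ)\cong\pi_n(X)\otimes\bH \quad (n\geq2)\,.
\]
\end{theorem}

\subsubsection*{The underlying group theory}

The group $G_\Gamma(\bZ)$ is the Tannakian closure of $\Gamma$ introduced in \cite{Gro70}.
We call $\Gamma$ \emph{closed} if the map $\Gamma\to G_\Gamma(\bZ)$ is bijective.

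\begin{theorem}\label{thm:groups}
A finitely generated group is both closed and good over $\bZ$ if and only if it is virtually polycyclic.
\end{theorem}

The ``if'' direction is proved by a direct induction using binomial coefficients.
The ``only if'' direction relies on the theorem of Lubotzky--Venkataramana and on Nori's strong approximation theorem.

\subsection*{Some questions and further directions}

\subsubsection*{Faithfulness}
Theorem~\ref{thm:ff} determines where schematization is fully faithful.
We do not determine where it is merely faithful, or injective on equivalence classes.

\subsubsection*{Arithmetic groups}
The space $(B\SL_3(\bZ))^{\sch}(\bZ)$ is not aspherical, or else has too large a fundamental group; see Example~\ref{ex:sl3}.
It would be interesting to compute its homotopy groups, and those of its analogues for other arithmetic groups.

\subsection*{Terminology and Notation}

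\begin{itemize}
\item A space is of \emph{finite type} if it is equivalent to a CW complex with finitely many cells in each dimension.
Limits, colimits and fibers of spaces are always meant in the homotopical sense.
\item We write $\bZ^Y$ for the cosimplicial ring of integral cochains on $Y$.
\item A \emph{lattice} for a group $\Gamma$ is a $\Gamma$-module which is free of finite rank over $\bZ$.
We write $\wh\Gamma$ for the profinite completion, and $C(\wh\Gamma,M)$ for the locally constant functions on it with values in $M$.
\item As in \cite{Toe06}, rings are taken in a fixed universe, and functors on them take values in a larger one.
\end{itemize}

\section{Binomial Prestacks}

This section sets up the geometry in which the schematization lives.
In \S\ref{sec:cbin}, we recall what we need from Horel's work.
In \S\ref{sec:affine}, we record some properties of affine prestacks.
In \S\ref{sec:towers}, we show that a cohomologically simply connected binomial ring has either uncountable homotopy or finitely generated cohomology.

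\subsection{Cosimplicial binomial rings}\label{sec:cbin}

A \emph{binomial ring} is a torsion-free commutative ring $A$ such that $\binom an\in A\otimes\bQ$ lies in $A$ for all $a\in A$ and $n\geq0$.
The initial binomial ring is $\bZ$, and coproducts of binomial rings are tensor products \cite{Ell06}.

\begin{theorem}[Horel \cite{Hor24}]\label{thm:horel}
\leavevmode
\begin{enumerate}
\item Cosimplicial binomial rings form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the degreewise surjections.
\item For $n\geq1$, the fundamental class exhibits $\bZ^{K(\bZ,n)}$, up to weak equivalence, as the free cosimplicial binomial ring on a class of degree $n$.
\item If $Y$ is a connected nilpotent space of finite type, then $Y\to\Map(\bZ^Y,\bZ)$ is an equivalence.
\end{enumerate}
\end{theorem}

We write $\cBin$ for the associated $\infty$-category.
The underlying complex functor on $\cBin$ is conservative and preserves limits and filtered colimits.
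Binomial rings are flat over $\bZ$, so by the Eilenberg--Zilber theorem the degreewise tensor product preserves weak equivalences.
It therefore computes coproducts in $\cBin$.

\subsection{Affine prestacks}\label{sec:affine}

A \emph{prestack} is a functor from binomial rings to spaces.
We identify a space $X$ with the constant prestack, so that $\Map(X,T)\simeq\Map(X,T(\bZ))$.
For a prestack $T$ and $B\in\cBin$, we set
\[
\cO(T)=\lim_{\Spec(A)\to T}A \in\cBin \quad\text{and}\quad \Spec(B)(A)=\Map_{\cBin}(B,A)\,.
\]
Then $\Map(T,\Spec(B))\simeq\Map(B,\cO(T))$, and $\cO(X)\simeq\bZ^X$ for a space $X$.
Prestacks of the form $\Spec(B)$ are called \emph{affine}.
By Theorem~\ref{thm:horel}(2), the affine prestack $K_n=\Spec(\bZ^{K(\bZ,n)})$ is given by $A\mapsto K(A,n)$.

The next lemma is proved in the same way as its counterpart for affine stacks in \cite{Toe06}.

\begin{lemma}\label{lem:affine}
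For $B\in\cBin$ and a binomial ring $A$, the map $B\otimes A\to\cO(\Spec(B)\times\Spec(A))$ is an equivalence.
In particular, $B\simeq\cO(\Spec(B))$.
\end{lemma}

\begin{proof}
We may assume that $B$ is cofibrant.
For a binomial ring $A'$, the cochain algebras $[n]\mapsto (A')^{\Delta^n}$ form a simplicial resolution of $A'$, and $\Hom(B,(A')^{\Delta^n})=\Hom(B^n,A')$.
Hence $\Spec(B)$ is the realization of the simplicial prestack $\Spec(B^\bullet)$, and $\Spec(B)\times\Spec(A)$ is the realization of $\Spec(B^\bullet\otimes A)$.
The functor $\cO$ takes this realization to the totalization of $B^\bullet\otimes A$, which is $B\otimes A$.
\end{proof}

We will use the following form of the Eilenberg--Moore theorem.

\begin{lemma}\label{lem:EM}
Let $Y$ be a connected space of finite type, and let $Y'$ be the fiber of a map $Y\to K(\bZ,n)$ with $n\geq2$.
Then $\bZ^{Y'}$ is the pushout of $\bZ^Y\leftarrow\bZ^{K(\bZ,n)}\to\bZ$ in $\cBin$.
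\end{lemma}

\begin{proof}
For a prestack $T$ over $K_n$, write $E(T)=T\times_{K_n}\pt$.
Given $\Spec(A)\to K_n$, a path to the base point of $K(A,n)$ identifies $E(\Spec(A))$ with $K_{n-1}\times\Spec(A)$.
Such a path is unique up to homotopy, since $n\geq2$.
By Lemma~\ref{lem:affine}, the cohomology of $E(\Spec(A))$ is thus canonically $M^*\otimes A$, where $M^t=H^t(K(\bZ,n-1);\bZ)$.
Since $\cO(E(T))$ is the limit of the $\cO(E(\Spec(A)))$ over the points of $T$, we obtain a natural first quadrant spectral sequence
\[
H^s(T;M^t\otimes\cO)\Longrightarrow H^{s+t}(\cO(E(T)))\,.
\]
Each $M^t$ is finitely generated, so the left side is the cohomology of $\cO(T)\otimes^{L}M^t$.
Therefore $E$ preserves $\cO$-equivalences of prestacks over $K_n$.

Now apply this to the $\cO$-equivalence $Y\to\Spec(\bZ^Y)$.
If $P$ denotes the pushout, then $E(\Spec(\bZ^Y))=\Spec(P)$, so that $P\simeq\cO(E(Y))$.
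Finally, the map $Y'\to E(Y)$ is given on the fibers over $Y$ by the $\cO$-equivalence $K(\bZ,n-1)\to K_{n-1}$.
Hence $\cO(E(Y))\simeq\bZ^{Y'}$.
\end{proof}

\begin{corollary}\label{cor:sc}
If $Y$ is simply connected of finite type, then $\Spec(\bZ^Y)(A)$ is simply connected for every binomial ring $A$.
\end{corollary}

\begin{proof}
Let $\{Y_m\}$ be the Postnikov tower of $Y$, so that $\bZ^Y\simeq\colim\bZ^{Y_m}$.
A presentation $0\to\bZ^a\to\bZ^b\to\pi_m(Y)\to0$ factors $Y_m\to Y_{m-1}$ into $a$ principal fibrations with fiber $K(\bZ,m+1)$ and $b$ principal fibrations with fiber $K(\bZ,m)$.
By Lemma~\ref{lem:EM}, the fibers of $\Spec(\bZ^{Y_m})(A)\to\Spec(\bZ^{Y_{m-1}})(A)$ are then $(m-1)$-connected.
The tower starts with $Y_1=\pt$, so its limit is simply connected.
\end{proof}

\subsection{Towers of simply connected spaces}\label{sec:towers}

The cochain algebras that we will meet are countable, but usually not of finite type.
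We study them by attaching cells, as in the construction of Sullivan models; compare \cite{Eke02,KSZ23} for the case of finite type.

\begin{proposition}\label{prop:tower}
Let $B\in\cBin$ have countable cohomology, with $H^0(B)=\bZ$, $H^1(B)=0$, and $H^2(B)$ torsion-free.
Put $Y=\Map(B,\bZ)$.
\begin{enumerate}
\item The space $Y$ is connected, and $\pi_1(Y)$ is either trivial or uncountable.
\item If all homotopy groups of $Y$ are countable, then $Y$ is simply connected of finite type, and the canonical map $B\to\bZ^Y$ is an equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct a tower $\{Y_k\}$ of pointed simply connected spaces of finite type with $\colim\bZ^{Y_k}\simeq B$.
Start with $Y_0=\pt$.
Given $\alpha\colon\bZ^{Y_k}\to B$, there are two ways to continue.
\begin{itemize}
\item Let $b\in H^n(B)$ with $n\geq2$, and put $Y_{k+1}=Y_k\times K(\bZ,n)$.
By Theorem~\ref{thm:horel}(2) and the K\"unneth formula, $\alpha$ extends to $\bZ^{Y_{k+1}}$ so that $b$ is in the image.
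\item Let $u\in H^n(Y_k)$ be a non-zero class with $\alpha(u)=0$; necessarily $n\geq2$.
Let $Y_{k+1}$ be the fiber of $u\colon Y_k\to K(\bZ,n)$.
By Lemma~\ref{lem:EM}, $\alpha$ extends to $\bZ^{Y_{k+1}}$.
If $n\geq3$, then $Y_{k+1}$ is simply connected.
If $n=2$, we first replace $u$ by a primitive element of the free group $H^2(Y_k)$ of which it is a multiple.
This element is still killed by $\alpha$, as $H^2(B)$ is torsion-free.
Then $u$ is surjective on $\pi_2$, and $Y_{k+1}$ is again simply connected.
\end{itemize}
There are only countably many classes to hit and to kill.
We can therefore order the steps so that $\colim H^*(Y_k)\to H^*(B)$ is bijective.

By Theorem~\ref{thm:horel}(3), we now have $Y\simeq\lim Y_k$.
Hence $Y$ is connected, and there are Milnor sequences
\[
0\to{\lim}^1\,\pi_{n+1}(Y_k)\to\pi_n(Y)\to\lim\pi_n(Y_k)\to0\,.
\]
By a theorem of Gray \cite{Gra66} (see also \cite{MM92}), a tower of countable abelian groups either is Mittag-Leffler, so that its $\lim^1$ vanishes, or has uncountable $\lim^1$.
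Since $\pi_1(Y)={\lim}^1\,\pi_2(Y_k)$, this proves (1).

Under the hypothesis of (2), every tower $\{\pi_n(Y_k)\}$ is Mittag-Leffler, and $\pi_n(Y)$ is its limit.
Such a tower is pro-isomorphic to its tower of stable images, whose transition maps are surjective.
If infinitely many of these maps had non-trivial kernel, the limit would be uncountable.
So the tower of stable images is eventually constant.
It follows that $\pi_n(Y)$ is finitely generated and that $\pi_n(Y)\to\{\pi_n(Y_k)\}$ is a pro-isomorphism for every $n$.
A map of towers of pointed simply connected spaces which is a pro-isomorphism on homotopy groups is also a pro-isomorphism on homology \cite[Ch.~III, \S3]{BK72}.
Thus $\colim H^*(Y_k)\cong H^*(Y)$, and $B\simeq\bZ^Y$.
\end{proof}

\section{Integer-Valued Representative Functions}

Throughout this section, $\Gamma$ is a finitely generated group.
In \S\ref{sec:hopf}, we introduce the Hopf algebra $R_\Gamma$.
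In \S\ref{sec:points}, we identify the integral points of its spectrum.
In \S\ref{sec:good}, we discuss goodness and prove the summation lemma that we use to verify it.

\subsection{The Hopf algebra of a group}\label{sec:hopf}

We let $\Gamma$ act on functions by $(\gamma f)(g)=f(g\gamma)$.

\begin{definition}
Let $R=R_\Gamma$ be the set of functions $f\colon\Gamma\to\bZ$ whose orbit spans a finite-dimensional $\bQ$-vector space.
\end{definition}

The integer-valued functions in a finite-dimensional space of functions form a finitely generated group, because restriction to a suitable finite subset of $\Gamma$ is injective.
So $R$ is a union of lattices.
Since $f(g)=(gf)(1)$, it follows that $R$ consists exactly of the matrix coefficients $g\mapsto\lambda(gv)$ of lattices.

\begin{proposition}\label{prop:R}
\leavevmode
\begin{enumerate}
\item $R$ is a countable binomial ring, and it is a Hopf algebra with $(\Delta f)(g,h)=f(gh)$.
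We write $G_\Gamma=\Spec(R)$.
\item Reduction modulo $n\geq1$ gives an isomorphism $R/n\cong C(\wh\Gamma,\bZ/n)$.
\item Let $M$ be a lattice, the rationalization of a lattice, or a finite $\bF_p[\Gamma]$-module.
Then $M\otimes R$ is isomorphic to $M_{\mathrm{triv}}\otimes R$, and evaluation at $1\in\Gamma$ identifies $(M\otimes R)^\Gamma$ with $M$.
\item $H^1(\Gamma;R)=0$, and $H^1(\Gamma;R/p)=0$ for every prime $p$.
\item If $G'$ is the spectrum of a binomial Hopf algebra, then $\Hom(G_\Gamma,G')\to\Hom(\Gamma,G'(\bZ))$ is bijective.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Direct sums, tensor products, duals and matrix multiplication show that the matrix coefficients form a Hopf algebra.
There are countably many of them, since $\Gamma$ is finitely generated.
If $f\in R$, then $\binom fn$ is integer-valued, and its translates are polynomials of degree at most $n$ in the elements of a fixed finite-dimensional space.
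Hence $\binom fn\in R$.

(2) Modulo $n$, a matrix coefficient factors through a finite quotient of $\Gamma$.
The resulting map is surjective because $C(\wh\Gamma,\bZ)\subset R$.
It is injective because $f/n\in R$ whenever all values of $f\in R$ are divisible by $n$.

(3) We regard elements of $M\otimes R$ as functions $f\colon\Gamma\to M$, using (2) in the finite case.
The map sending $f$ to $g\mapsto g\cdot f(g)$ is the required isomorphism.
It commutes with evaluation at $1$, and the invariants of $M_{\mathrm{triv}}\otimes R$ are the constant functions.

(4) Let $c$ be a cocycle with values in $R$ or $R/p$, and put $f(g)=c(g)(1)$.
The cocycle identity gives $\gamma f-f=c(\gamma)$.
The values of $c$ lie in the $\Gamma$-module generated by its values on a finite generating set, and this module is finitely generated over $\bZ$.
So the orbit of $f$ generates a finitely generated group, and $f$ lies in $R$, respectively in $R/p$.

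(5) Write $G'=\Spec(R')$.
A homomorphism $\Gamma\to G'(\bZ)$ gives a ring map from $R'$ to the integer-valued functions on $\Gamma$.
The comultiplication of $R'$ shows that its image lies in $R$ and that $R'\to R$ is a map of Hopf algebras.
This construction is inverse to the map in the statement.
\end{proof}

\subsection{Integral points}\label{sec:points}

By Proposition~\ref{prop:R}(2), every $f\in R$ extends to a continuous function $\wh f\colon\wh\Gamma\to\wh\bZ$.

\begin{lemma}\label{lem:points}
There is a natural identification $G_\Gamma(\bZ)=\{g\in\wh\Gamma : \wh f(g)\in\bZ\text{ for all }f\in R\}$.
\end{lemma}

\begin{proof}
A ring map $x\colon R\to\bZ$ restricts on $C(\wh\Gamma,\bZ)$ to evaluation at a unique $g\in\wh\Gamma$.
Since $C(\wh\Gamma,\bZ)\to R/n$ is surjective, we get $x(f)\equiv\wh f(g)$ modulo every $n$, so $x(f)=\wh f(g)$.
Conversely, every $g$ in the set on the right defines a ring map.
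\end{proof}

Equivalently, $G_\Gamma(\bZ)$ consists of those $g\in\wh\Gamma$ which preserve $L\subset L\otimes\wh\bZ$ for every lattice $L$.
This is Grothendieck's closure $\mathrm{Cl}_\bZ(\Gamma)$; see \cite{Gro70,Lub80,LV19}.

\subsection{Good groups}\label{sec:good}

Recall that $\Gamma$ is \emph{good over $\bZ$} if $R\otimes V$ has no higher $\Gamma$-cohomology for all vector spaces $V$ over a prime field.
From now on we simply say \emph{good}.
Note that $H^1(\Gamma;R\otimes V)$ always vanishes, by Proposition~\ref{prop:R}(4) and finite generation of $\Gamma$.

The following lemma is summation by parts.
It works in every characteristic because $R$ is binomial.

\begin{lemma}\label{lem:sum}
Let $t\in\Gamma$ and $\varphi\in R$ satisfy $t\varphi=\varphi+1$, and let $V$ be a vector space over a prime field.
Let $M\subset R\otimes V$ be a subspace which is stable under $t$ and under multiplication by integer-valued polynomials in $\varphi$.
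Then $D=t-1$ is surjective on $M$.
\end{lemma}

\begin{proof}
Each element of $M$ lies in a finite-dimensional $t$-stable subspace of $M$.
By Fitting's lemma, it is enough to show that $m\in D(M)$ when $D^Nm=0$ for some $N$.
Put $u_i=\binom{\varphi+i}{i+1}\in R$.
Then $Du_0=1$, and $Du_i=tu_{i-1}$ for $i\geq1$.
Using $D(um)=(Du)m+(tu)(Dm)$, we find
\[
D\Bigl(\sum_{i\geq0}(-1)^iu_i\,D^im\Bigr)=m+\sum_{i\geq1}(-1)^i(tu_{i-1})D^im+\sum_{i\geq0}(-1)^i(tu_i)D^{i+1}m=m\,.\qedhere
\]
\end{proof}

\begin{example}\label{ex:good}
Finitely generated free groups are good, as they have cohomological dimension at most one.
The fundamental group $\Gamma$ of a closed orientable surface of positive genus is also good.
Indeed, by Poincar\'e duality $H^2(\Gamma;R\otimes V)$ is the group of coinvariants of $R\otimes V$.
A surjection $\varphi\colon\Gamma\to\bZ$ belongs to $R$, and Lemma~\ref{lem:sum}, applied to any $t$ with $\varphi(t)=1$, shows that the coinvariants vanish.
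\end{example}

\begin{lemma}\label{lem:cd}
Suppose that $\Gamma$ is good, and let $\Gamma_0\subset\Gamma$ be a subgroup of finite index and finite cohomological dimension.
Then $\wh\Gamma_0$ is torsion-free.
\end{lemma}

\begin{proof}
Let $M$ be a discrete $\wh\Gamma$-module killed by $p$.
The terms $C(\wh\Gamma^{j+1},M)$ of its standard resolution have the form $C(\wh\Gamma,V)=R\otimes V$, with $V$ an $\bF_p$-vector space.
They are acyclic for both $\wh\Gamma$ and $\Gamma$, with the same invariants.
Hence $H^*(\wh\Gamma;M)\cong H^*(\Gamma;M)$.
By Shapiro's lemma, the same holds for $\Gamma_0$.
So $\wh\Gamma_0$ has finite $p$-cohomological dimension, and it cannot contain an element of order $p$.
\end{proof}

\section{Groups Which Are Good and Closed}

In this section, we prove Theorem~\ref{thm:groups}.
Virtually polycyclic groups are treated in \S\ref{sec:poly}, and the converse in \S\ref{sec:converse}.

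\subsection{Virtually polycyclic groups}\label{sec:poly}

Some parts of the next proposition are known.
Goodness with finite coefficients follows from Serre's extension argument \cite{Ser97}, and closedness is covered by \cite{LV19}, given the theorem of Auslander and Swan that these groups embed in $\GL_m(\bZ)$.
We prove everything at once, since goodness of a quotient supplies the representation needed in the inductive step.

\begin{proposition}\label{prop:poly}
Every virtually polycyclic group $\Gamma$ is good and closed.
\end{proposition}

\begin{proof}
We use induction on the Hirsch length.
If $\Gamma$ is finite, then $R_\Gamma$ is the ring of all functions on $\Gamma$, and both claims are clear.
Otherwise $\Gamma$ has a normal subgroup $A\cong\bZ^n$ with $n\geq1$ \cite[Ch.~1]{Seg83}.
By induction, $Q=\Gamma/A$ is good and closed.

\emph{Step 1: there is a function $\varphi\colon\Gamma\to A$ with coordinates in $R_\Gamma$ such that $\varphi(1)=0$ and $\varphi(ga)=\varphi(g)+a$ for all $g\in\Gamma$ and $a\in A$.}

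The group $Q$ is of type $FP_\infty$, so $H^2(Q;R_Q)\otimes\bQ=H^2(Q;R_Q\otimes\bQ)=0$.
Moreover, $H^2(Q;R_Q)$ is torsion-free, because $H^1(Q;R_Q/p)=0$ for all $p$.
So $H^2(Q;R_Q)=0$.
By Proposition~\ref{prop:R}(3), the module $M=A\otimes R_Q$ then has $H^2(Q;M)=0$.
The exact sequence
\[
H^1(\Gamma;M)\longrightarrow\Hom_Q(A,M)\longrightarrow H^2(Q;M)
\]
shows that $a\mapsto a\otimes1$ extends to a cocycle $c\colon\Gamma\to M$.
As $\Gamma$ is finitely generated, $c$ takes values in a lattice $L\subset M$.
Its coordinates are matrix coefficients of the extension of $\bZ$ by $L$ that it defines, so they lie in $R_\Gamma$.
Since $A$ acts trivially on $M$, we have $c(ag)=a\otimes1+c(g)$.
Let $e\colon M\to A$ be evaluation at $1\in Q$.
Then $\varphi(g)=-e(c(g^{-1}))$ has the required properties.

\emph{Step 2: $\Gamma$ is good.}

Choose a basis $t_1,\dots,t_n$ of $A$, and let $\varphi_1,\dots,\varphi_n$ be the coordinates of $\varphi$, so that $t_i\varphi_j=\varphi_j+\delta_{ij}$.
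Let $M_j\subset R_\Gamma\otimes V$ be the subspace fixed by $t_1,\dots,t_j$.
It is stable under $t_{j+1}$ and under integer-valued polynomials in $\varphi_{j+1}$.
By Lemma~\ref{lem:sum}, $t_{j+1}-1$ is surjective on $M_j$, and its kernel is $M_{j+1}$.
Hence $H^s(A;R_\Gamma\otimes V)=0$ for $s>0$.
Furthermore $M_n=R_Q\otimes V$: in characteristic zero this follows from $(R_\Gamma)^A=R_Q$, and in characteristic $p$ from Proposition~\ref{prop:R}(2).
The Hochschild--Serre spectral sequence now gives $H^s(\Gamma;R_\Gamma\otimes V)=H^s(Q;R_Q\otimes V)=0$ for $s>0$.

\emph{Step 3: $\Gamma$ is closed.}

If $\gamma\in\Gamma$ maps to the identity of $G_\Gamma(\bZ)$, then $\gamma\in A$ because $Q$ is closed, and $\gamma=\varphi(\gamma)=\varphi(1)=0$.
For surjectivity, let $g\in G_\Gamma(\bZ)\subset\wh\Gamma$.
Its image in $\wh Q$ lies in $G_Q(\bZ)=Q$.
After multiplying by an element of $\Gamma$, we may assume that this image is trivial.
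Then $g$ is the image of some $\alpha\in A\otimes\wh\bZ$, and $\wh\varphi(g)=\alpha$ by continuity.
By Lemma~\ref{lem:points}, $\alpha$ lies in $A$, so $g$ comes from $\Gamma$.
\end{proof}

\subsection{The converse}\label{sec:converse}

We need two results on linear groups.
Following \cite{LV19}, a linear algebraic group $\mathbf G$ is \emph{essentially simply connected} if the semisimple group $\mathbf G^\circ/\Rad(\mathbf G^\circ)$ is simply connected.
The first result is one implication of the main theorem of that paper.

\begin{theorem}[Lubotzky--Venkataramana \cite{LV19}]\label{thm:LV}
Let $\Gamma$ be a finitely generated subgroup of some $\GL_n(\bZ)$ such that $\mathrm{Cl}_\bZ(\Gamma)=\Gamma$.
Then there is an embedding $\Gamma\subset\GL_m(\bZ)$, with essentially simply connected Zariski closure, such that every subgroup of finite index in $\Gamma$ is closed in the congruence topology.
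\end{theorem}

\begin{theorem}[Nori {\cite[Theorem~5.4]{Nor87}}]\label{thm:nori}
Let $\Lambda\subset\GL_m(\bZ)$ be a finitely generated subgroup whose Zariski closure $\mathbf H$ is connected, perfect, and simply connected.
Then the closure of $\Lambda$ in $\GL_m(\wh\bZ)$ is open in $\prod_\ell\mathbf H(\bZ_\ell)$, where $\mathbf H(\bZ_\ell)=\mathbf H(\bQ_\ell)\cap\GL_m(\bZ_\ell)$.
\end{theorem}

Theorem~\ref{thm:LV} assumes that $\Gamma$ is linear over $\bZ$.
For closed groups this is automatic.

\begin{lemma}\label{lem:linear}
A finitely generated closed group embeds in $\GL_n(\bZ)$ for some $n$.
\end{lemma}

\begin{proof}
The set $G_\Gamma(\bZ)=\Hom(R,\bZ)$ is closed in the countable product $\prod_{R}\bZ$, so it is completely metrizable.
If $\Gamma$ is closed, this set is countable, and it has an isolated point by Baire's theorem.
Translation by $\Gamma$ is a transitive action by homeomorphisms, so the identity is isolated.
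This means that there are $f_1,\dots,f_r\in R$ such that $\gamma=1$ whenever $f_i(\gamma)=f_i(1)$ for all $i$.
Then $\Gamma$ acts faithfully on any lattice in $R$ containing the $f_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
One direction is Proposition~\ref{prop:poly}.
For the other, let $\Gamma$ be finitely generated, good, and closed.
By Lemma~\ref{lem:linear}, we can choose an embedding $\Gamma\subset\GL_m(\bZ)$ as in Theorem~\ref{thm:LV}.
Let $\mathbf G$ be its Zariski closure.
Subgroups of finite index in $\Gamma$ are closed, hence open, in the induced congruence topology.
So $\wh\Gamma$ is the closure of $\Gamma$ in $\GL_m(\wh\bZ)$.

Let $\Gamma_0$ be the intersection of $\Gamma$ with $\mathbf G^\circ$ and with the principal congruence subgroup of level $3$.
It has finite index in $\Gamma$ and is Zariski dense in $\mathbf G^\circ$.
It is torsion-free, so it acts freely and properly on the contractible manifold $\GL_m(\bR)/O(m)$, and therefore has finite cohomological dimension.
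By Lemma~\ref{lem:cd}, the closed subgroup $\wh\Gamma_0\subset\GL_m(\wh\bZ)$ is torsion-free.

Suppose that $\mathbf G^\circ$ is not solvable, and let $\mathbf H\neq1$ be the last term of its derived series.
This group is connected and perfect, so its radical is unipotent.
The map $\mathbf H/\Rad(\mathbf H)\to\mathbf G^\circ/\Rad(\mathbf G^\circ)$ is an isogeny onto a simply connected group, hence an isomorphism.
Thus $\mathbf H$ is simply connected.

A sufficiently high term $\Delta$ of the derived series of $\Gamma_0$ is Zariski dense in $\mathbf H$.
We claim that some finitely generated subgroup of $\Delta$ is already dense.
Choose a finitely generated $\Lambda\subset\Delta$ whose Zariski closure has maximal dimension, and let $\mathbf N$ be the identity component of that closure.
Adding finitely many elements of $\Delta$ to $\Lambda$ does not change $\mathbf N$.
So $\mathbf N$ is normal in $\mathbf H$, and the image of $\Delta$ in $\mathbf H/\mathbf N$ is dense and locally finite.
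By the Jordan--Schur theorem, this image is virtually abelian.
As $\mathbf H/\mathbf N$ is connected and perfect, it is trivial, which proves the claim.

By Theorem~\ref{thm:nori}, $\wh\Gamma_0$ contains the factor $\mathbf H(\bZ_\ell)$ for all but finitely many primes $\ell$.
On the other hand, $\mathbf H$ contains a non-trivial torus, hence an element of order $2$ defined over some number field $K$.
For all but finitely many of the infinitely many primes $\ell$ which split in $K$, this gives an element of order $2$ in $\mathbf H(\bZ_\ell)$.
This contradicts the fact that $\wh\Gamma_0$ is torsion-free.

Hence $\Gamma_0$ is solvable.
By Mal'cev's theorem, solvable subgroups of $\GL_m(\bZ)$ are polycyclic \cite[Ch.~2]{Seg83}, so $\Gamma$ is virtually polycyclic.
\end{proof}

\section{The Schematization of a Space}

We now fix a pointed connected space $X$ of finite type, and abbreviate $\pi=\pi_1(X)$, $R=R_\pi$, and $G=G_\pi$.
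In \S\ref{sec:construction}, we construct $X^{\sch}$, and in \S\ref{sec:universal} we establish its universal property.
In \S\ref{sec:cover}, we compare the fiber of $X^{\sch}\to BG$ with the universal cover of $X$, and prove Theorem~\ref{thm:sheaves}.

\subsection{The construction}\label{sec:construction}

Let $BG$ be the realization of the nerve $G^\bullet$; this is the prestack $A\mapsto B(G(A))$.
The homomorphism $\pi\to G(\bZ)$ defines a pointed map $X\to BG$.

\begin{const}\label{const:sch}
Put $W_n=X\times_{BG}G^n$, so that $X\simeq|W_\bullet|$.
The prestack $W_0$ is the colimit over $X$ of the local system with fiber $G$ on which $\pi$ acts by translation.
Hence
\[
B_X:=\cO(W_0)\simeq C^*(X;R)\,.
\]
Each vertex of $[n]$ gives an equivalence $W_n\simeq W_0\times G^n$.
Since $X$ has finite type, we get
\[
\cO(W_n)\simeq C^*(X;R\otimes R^{\otimes n})\simeq B_X\otimes R^{\otimes n}\,.
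\]
Write $F=\Spec(B_X)$.
We have shown that each vertex identifies $\Spec(\cO(W_n))$ with $F\times G^n$.
So $\Spec(\cO(W_\bullet))\to G^\bullet$ is a cartesian map of simplicial prestacks; that is, it defines an action of $G$ on $F$.
We set
\[
X^{\sch}=\bigl|\Spec(\cO(W_\bullet))\bigr|\,.
\]
By descent \cite[Theorem~6.1.3.9]{Lur09}, the fiber of $X^{\sch}\to BG$ is $F$.
The maps $W_n\to\Spec(\cO(W_n))$ induce a map $\eta\colon X\to X^{\sch}$ over $BG$, which we use to point $X^{\sch}$.
Everything here is functorial in the pointed space $X$.
\end{const}

Evaluating at $\bZ$, we obtain a map of fiber sequences
\begin{equation}\label{eq:fiber}
\begin{tikzcd}
\wt X \arrow[r] \arrow[d,"\wt\eta"] & X \arrow[r] \arrow[d,"\eta"] & B\pi \arrow[d] \\
F(\bZ) \arrow[r] & X^{\sch}(\bZ) \arrow[r] & BG(\bZ)\,.
\end{tikzcd}
\end{equation}
The map $\wt\eta$ is adjoint to the map
\[
\varepsilon\colon B_X=C^*(X;R)\longrightarrow\bZ^{\wt X}
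\]
given by pulling back to $\wt X$ and evaluating coefficients at $1\in\pi$.

\begin{lemma}\label{lem:BX}
The object $B_X$ satisfies the hypotheses of Proposition~\ref{prop:tower}.
In particular, $F(\bZ)$ and $X^{\sch}(\bZ)$ are connected.
\end{lemma}

\begin{proof}
The cohomology is countable because $R$ is countable and $X$ has finite type.
We have $H^0(X;R)=R^\pi=\bZ$.
By Proposition~\ref{prop:R}(4), $H^1(X;R)$ and $H^1(X;R/p)$ vanish.
The latter implies that $H^2(X;R)$ has no $p$-torsion.
\end{proof}

\begin{rmk}
If $X$ is simply connected, then $G$ is trivial and $X^{\sch}=\Spec(\bZ^X)$ is the binomial affine homotopy type of \cite{Hor24}.
For nilpotent $X$ the two objects differ in general.
For instance, the reduction of $G_\bZ$ modulo $p$ is the profinite group $\wh\bZ$, whereas that of $\bH$ is $\bZ_p$.
\end{rmk}

\subsection{The universal property}\label{sec:universal}

By analogy with \cite{Toe06,KPT08}, we define a \emph{schematic type} to be a map of pointed prestacks $T\to BG'$, where $G'$ is the spectrum of a binomial Hopf algebra and the fiber is affine.
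The next proposition says that $X^{\sch}\to BG$ is the initial schematic type receiving a pointed map from $X$.

\begin{proposition}\label{prop:universal}
Let $T\to BG'$ be a schematic type.
\begin{enumerate}
\item The space of pointed maps $X\to BG'$ is equivalent to the set $\Hom(G,G')$.
\item For every homomorphism $G\to G'$, restriction along $\eta$ is an equivalence from the space of pointed maps $X^{\sch}\to T$ over $BG'$ to the space of pointed maps $X\to T$ over $BG'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The space in (1) is the set $\Hom(\pi,G'(\bZ))$, so (1) follows from Proposition~\ref{prop:R}(5).

For (2), we may pull $T$ back to $BG$ and assume $G'=G$.
Let $\Spec(B')$ be the fiber of $T\to BG$.
If $S$ is a prestack over $BG$ whose structure map is factored through the base point, then
\[
\Map_{BG}(S,T)\simeq\Map(S,\Spec(B'))\simeq\Map(B',\cO(S))\,.
\]
This applies to every prestack over $G^n$, since $G^n\to BG$ factors through the base point.
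The map $W_n\to\Spec(\cO(W_n))$ is a map over $G^n$, and it is an $\cO$-equivalence by Lemma~\ref{lem:affine}.
So $\Map_{BG}(-,T)$ sends it to an equivalence.
Totalizing gives $\Map_{BG}(X^{\sch},T)\simeq\Map_{BG}(X,T)$.
The pointed statement follows by taking fibers over $\Map_{BG}(\pt,T)$.
\end{proof}

\subsection{The universal cover}\label{sec:cover}

The implication from (3) to (2) below is an integral version of an argument used in \cite{KPT09,Pri08} over a field.
The converse implications are what allow us to characterize the spaces that are recovered.

\begin{theorem}\label{thm:cover}
The following are equivalent.
\begin{enumerate}
\item The map $\wt\eta\colon\wt X\to F(\bZ)$ is an equivalence.
\item The groups $\pi_n(X)$ are finitely generated for $n\geq2$, and $\varepsilon\colon B_X\to\bZ^{\wt X}$ is an equivalence.
\item The groups $\pi_n(X)$ are finitely generated for $n\geq2$, and $\pi$ is good.
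\end{enumerate}
\end{theorem}

\begin{proof}
Condition (2) implies (1) by Theorem~\ref{thm:horel}(3).
Conversely, assume (1).
The homotopy groups of $X$ are countable, so Proposition~\ref{prop:tower}(2) applies to $B_X$.
It shows that $F(\bZ)\simeq\wt X$ is of finite type and that $B_X\to\bZ^{F(\bZ)}$ is an equivalence.
The composite of this map with $\wt\eta^*$ is $\varepsilon$, so (2) holds.

To compare (2) and (3), assume that $\wt X$ is of finite type.
Then $\varepsilon$ is an equivalence if and only if $\varepsilon\otimes^LV$ is an equivalence for every vector space $V$ over every prime field $k$.
As $X$ and $\wt X$ are of finite type, the latter map is $C^*(X;R\otimes V)\to C^*(\wt X;V)$.
Consider the spectral sequence
\[
E_2^{s,t}=H^s\bigl(\pi;H^t(\wt X;k)\otimes_k(R\otimes V)\bigr)\Longrightarrow H^{s+t}(X;R\otimes V)\,.
\]
The $\pi$-module $H^t(\wt X;k)$ is finite or is the rationalization of a lattice.
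Let $d_t$ be its dimension.
By Proposition~\ref{prop:R}(3),
\[
E_2^{s,t}\cong H^s(\pi;R\otimes V)^{\oplus d_t}\quad\text{and}\quad E_2^{0,t}\cong H^t(\wt X;V)\,.
\]
Under the second identification, the edge map $H^t(X;R\otimes V)\to E_2^{0,t}$ is induced by $\varepsilon\otimes^LV$.

If $\pi$ is good, the spectral sequence is concentrated in the column $s=0$, and the edge map is bijective.
Conversely, suppose that the edge map is bijective.
Since it is surjective, no non-zero differential leaves the column $s=0$.
Suppose that $s>0$ is minimal with $H^s(\pi;R\otimes V)\neq0$.
All columns strictly between $0$ and $s$ vanish, so $E_\infty^{s,0}=E_2^{s,0}\neq0$.
This group lies in the kernel of the edge map, which is a contradiction.
Hence $\pi$ is good.
\end{proof}

We write $\Spec^\Delta$ for To\"en's functor from cosimplicial commutative rings to fpqc stacks over $\bZ$ \cite{Toe06}, and define
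\[
X\otimes\bZ=\bigl|\Spec^\Delta(\cO(W_\bullet))\bigr|\,.
\]
As in Construction~\ref{const:sch}, there is a fiber sequence of stacks $\Spec^\Delta(B_X)\to X\otimes\bZ\to BG$.

\begin{proof}[Proof of Theorem~\ref{thm:sheaves}]
By \eqref{eq:fiber}, the square is cartesian if and only if $\wt\eta$ is an equivalence.
So the first claim is contained in Theorem~\ref{thm:cover}.
When these conditions hold, $\Spec^\Delta(B_X)\simeq\Spec^\Delta(\bZ^{\wt X})$ is the affinization of a simply connected space of finite type.
By the main theorem of \cite{Toe20}, this stack is simply connected, with homotopy sheaves $\pi_n(\wt X)\otimes\bH$.
The long exact sequence of the fibration above finishes the proof.
\end{proof}

\begin{warning}
The space $X^{\sch}(\bZ)$ is not the space of sections of the fpqc stack $X\otimes\bZ$ over $\Spec(\bZ)$.
Even for simply connected $X$, the latter contains $X$ only as a retract \cite{Toe20}.
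As in \cite{Hor24}, the binomial structure is needed in order to recover $X$ exactly.
\end{warning}

\section{Reconstruction of Homotopy Types}

We can now put the pieces together.
In \S\ref{sec:proofs}, we prove Theorems~\ref{thm:main} and~\ref{thm:ff}.
In \S\ref{sec:examples}, we show by example that each of the three obstructions to reconstruction occurs on its own.

\subsection{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $X$ is polycyclic.
By Theorem~\ref{thm:groups}, $\pi$ is closed and good.
The first property says that the right vertical map in \eqref{eq:fiber} is an equivalence.
The second, together with Theorem~\ref{thm:cover}, says that the left vertical map is an equivalence.
Hence so is $\eta$.

Conversely, suppose that $\eta$ is an equivalence.
By Lemma~\ref{lem:BX}, $F(\bZ)$ is connected, so the bottom row of \eqref{eq:fiber} gives an exact sequence
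\[
1\longrightarrow\pi_1(F(\bZ))\longrightarrow\pi\longrightarrow G(\bZ)\longrightarrow1\,.
\]
Thus $\pi_1(F(\bZ))$ is countable, and it is trivial by Proposition~\ref{prop:tower}(1).
So $\pi$ is closed.
It follows from \eqref{eq:fiber} that $\wt\eta$ is an equivalence.
By Theorem~\ref{thm:cover}, $\pi$ is good and the higher homotopy groups of $X$ are finitely generated.
Finally, $\pi$ is virtually polycyclic by Theorem~\ref{thm:groups}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ff}]
Let $X$ be polycyclic, and let $Y^{\sch}\to BG'$ be the schematization of $Y$.
We claim that restriction along $\eta_X$ is an equivalence
\begin{equation}\label{eq:adj}
\Map_*(X^{\sch},Y^{\sch})\longrightarrow\Map_*(X,Y^{\sch})\simeq\Map_*(X,Y^{\sch}(\bZ))\,.
\end{equation}
By Theorems~\ref{thm:groups} and~\ref{thm:cover}, the fiber of $X^{\sch}\to BG$ is $\Spec(\bZ^{\wt X})$.
By Corollary~\ref{cor:sc}, its values are simply connected.
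So $BG$ is the $1$-truncation of $X^{\sch}$, and Proposition~\ref{prop:universal}(1) gives
\[
\Map_*(X^{\sch},BG')\simeq\Hom(G,G')\simeq\Map_*(X,BG')\,.
\]
The map \eqref{eq:adj} lies over this equivalence, and it is an equivalence on fibers by Proposition~\ref{prop:universal}(2).
This proves the claim.

By naturality of $\eta$, the composite of $\Map_*(X,Y)\to\Map_*(X^{\sch},Y^{\sch})$ with \eqref{eq:adj} is composition with $\eta_Y\colon Y\to Y^{\sch}(\bZ)$.
If $Y$ is polycyclic, this is an equivalence by Theorem~\ref{thm:main}.
Conversely, the spheres $S^n$ with $n\geq1$ are polycyclic, and $Y^{\sch}(\bZ)$ is connected.
So if the composite is an equivalence for all these spheres, then $\eta_Y$ is an equivalence, and $Y$ is polycyclic by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{example}
A finite complex is recovered from its schematization if and only if its fundamental group is virtually polycyclic and its universal cover is homotopy equivalent to a finite complex.
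Among closed surfaces, the ones that are recovered are the sphere, the projective plane, the torus, and the Klein bottle.
\end{example}

\begin{example}
Let $X$ be a wedge of at least two circles, or a closed orientable surface of genus at least two.
Then $\pi$ is good by Example~\ref{ex:good}, so $X^{\sch}\simeq BG$ by Theorem~\ref{thm:cover}.
By Theorem~\ref{thm:groups}, $\pi$ is not closed.
Here reconstruction fails only on the fundamental group.
\end{example}

\begin{example}\label{ex:sl3}
The group $\SL_3(\bZ)$ is closed, since it has the congruence subgroup property \cite{Gro70,LV19}.
By Theorem~\ref{thm:groups}, it is not good.
So for $X=B\SL_3(\bZ)$ we have $G(\bZ)=\pi$, but the fiber $F(\bZ)$ is not contractible.
\end{example}

\begin{example}
Let $X=S^1\vee S^2$.
The group $\pi=\bZ$ is good and closed, but $\pi_2(X)$ is not finitely generated.
Here $H^2(B_X)\cong R_\bZ$ is not finitely generated either.
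By Proposition~\ref{prop:tower}(2), some homotopy group of $X^{\sch}(\bZ)$ is uncountable.
\end{example}

\end{document}
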